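\documentclass[10pt,a4paper,oneside,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{example*}{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\varOmega}
\newcommand{\Ob}{\overline{\varOmega}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Dacorogna--Moser theorem with uniform control of support]{The Dacorogna--Moser theorem with uniform control of support and minimal boundary regularity}
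\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 35F30}
\keywords{Prescribed Jacobian equation, control of support, optimal regularity, divergence equation, John domain}

\begin{abstract}
We prove that the equation $\det\nabla\varphi=f>0$ has a $C^{r+1,\alpha}$ solution fixing a given closed set if and only if its linearization $\dv u=f-1$ has a $C^{r+1,\alpha}$ solution vanishing there. We deduce the Dacorogna--Moser theorem on $C^{r+1,\alpha}$ domains, and show that this boundary regularity is necessary. The solution is the identity near the part of the boundary away from $\supp(f-1)$, and satisfies
\[
\|\varphi-\id\|_{C^{r+1,\alpha}}\le C\|f-1\|_{C^{r,\alpha}}
\]
with $C$ independent of the support. For data equal to $1$ outside the domain, these conclusions hold precisely on John domains. We also show that $C$ cannot be made independent of $f$.
\end{abstract}

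\maketitle

\section{\textbf{Introduction}}

Let $\Om\subset\R^n$, $n\ge2$, be a \emph{domain}, that is, a bounded connected open set. Let $r\ge0$ be an integer and $0<\alpha<1$. Dacorogna and Moser \cite{DM} showed that a positive $f\in C^{r,\alpha}(\Ob)$ of mean value one is the Jacobian determinant of a $C^{r+1,\alpha}$ diffeomorphism $\varphi$ fixing $\partial\Om$ pointwise. In the form given in \cite[Theorem 10.3]{CDK}, their theorem requires a $C^{r+2,\alpha}$ boundary and comes with an estimate of $\varphi-\id$ in terms of $f-1$. Teixeira \cite{TE} proved that one can have $\supp(\varphi-\id)\subset\Om$ whenever $\supp(f-1)\subset\Om$. The constants in his construction degenerate as $\supp(f-1)$ approaches $\partial\Om$, and he asked for a construction without this defect \cite[Sections 1.3 and 8]{TE}. We give one, and determine the domains on which it can exist. It also lowers the required regularity of the boundary by one derivative, which is optimal.

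Put $d(x)=\dist(x,\R^n\setminus\Om)$. We fix $0<\gamma\le\alpha$ and write $M$ for any upper bound of $\|f\|_{C^{0,\gamma}}+\|1/f\|_{C^0}$.

\begin{thm}\label{t:main}
Let $\Om$ be a $C^{r+1,\alpha}$ domain, and let $f\in C^{r,\alpha}(\Ob)$ be positive, with $\int_\Om f=\meas\Om$. Then some $\varphi\in\Diff^{r+1,\alpha}(\Ob,\Ob)$ satisfies
\begin{gather}
\det\nabla\varphi=f\ \text{ in }\Om,\qquad \varphi=\id\ \text{ on }\partial\Om,\label{e:dir}\\
\|\varphi-\id\|_{C^{r+1,\alpha}}\le C\|f-1\|_{C^{r,\alpha}},\label{e:est}\\
\varphi(x)=x\quad\text{whenever}\quad \dist(x,\supp(f-1))>\varLambda\, d(x),\label{e:supp}
\end{gather}
where $C=C(r,\alpha,\gamma,\Om,M)$ and $\varLambda=\varLambda(r,\Om)$.

Conversely, let $\Om$ be any domain with $\partial\Om=\partial\Ob$. If \eqref{e:dir} has a solution in $C^{r+1,\alpha}(\Ob;\R^n)$ for a single $f$ that differs from $1$ at every point of $\partial\Om$, then $\Om$ is of class $C^{r+1,\alpha}$.
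\end{thm}

By \eqref{e:supp}, if $z\in\partial\Om$ and $f=1$ in $\Om\cap B(z,R)$, then $\varphi=\id$ in $\Om\cap B(z,R/(1+\varLambda))$. In particular, if $f=1$ within distance $R$ of $\partial\Om$, then $\varphi=\id$ within distance $R/(1+\varLambda)$ of $\partial\Om$, and $C$ does not depend on $R$.

When $f-1$ vanishes at the boundary, much rougher domains are allowed. Let $C_0^{r,\alpha}(\Om)$ be the space of functions in $C^{r,\alpha}(\R^n)$ that vanish on $\R^n\setminus\Om$ together with their derivatives up to order $r$. If $\partial\Om=\partial\Ob$, the condition on the derivatives is automatic. Call $f$ \emph{admissible} if $f>0$, $f-1\in C_0^{r,\alpha}(\Om)$ and $\int_\Om f=\meas\Om$.

\begin{thm}\label{t:john}
For an arbitrary domain $\Om$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\Om$ is a John domain (Definition \ref{d:john}).
\item[(b)] For each admissible $f$ there is $\varphi\in\Diff^{r+1,\alpha}(\R^n)$ with $\det\nabla\varphi=f$ and $\varphi-\id\in C_0^{r+1,\alpha}(\Om)$.
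\item[(c)] There are $\epsilon,C>0$ such that, for each smooth admissible $f$ with $\supp(f-1)\subset\Om$ and $\|f-1\|_{C^{r,\alpha}}\le\epsilon$, some $\varphi\in\Diff^{r+1,\alpha}(\R^n)$ satisfies $\det\nabla\varphi=f$, $\supp(\varphi-\id)\subset\Om$ and \eqref{e:est}.
\end{enumerate}
When they hold, the solution in \emph{(b)} can be chosen to satisfy \eqref{e:est} and \eqref{e:supp}. Here $\varLambda$ depends only on the John constant, and $C$ only on the John constant, $\diam\Om$ and $n,r,\alpha,\gamma,M$.
\end{thm}

Applied to a smooth subdomain containing $\supp(f-1)$, this recovers the support statement of \cite[Theorem 1]{TE}. For an individual $f$ on an arbitrary domain, Theorem \ref{t:crit} gives a necessary and sufficient condition for the conclusion of (b).

\begin{example*}
Let $\Om$ be a Lipschitz domain, for instance a cube. Suppose that $\psi\in\Diff^{r+1,\alpha}(\R^n)$ has Jacobian $1$ outside $\Om$ and that $\meas\psi(\Om)=\meas\Om$. Theorem \ref{t:john}, with $f=\det\nabla\psi$, gives a volume preserving $\psi\circ\varphi^{-1}\in\Diff^{r+1,\alpha}(\R^n)$ equal to $\psi$ outside $\Om$. The distortion of volume may reach all the way to $\partial\Om$, and the size of the correction is governed by \eqref{e:est}. If $\Om$ has an outward cusp, such a correction need not exist.
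\end{example*}

\subsection{Earlier work}
Control of support in the smooth category goes back to Moser \cite{MO}; see also Avila \cite{AV}. With optimal H\"older regularity it was obtained in \cite{TE}, and for the pullback equation $\varphi^*(g)=f$ by Kneuss \cite{KN} and Teixeira \cite{TE2}. Those results concern data that agree near $\partial\Om$. To our knowledge, neither the boundary regularity in Theorem \ref{t:main} nor the characterization in Theorem \ref{t:john} was known.

More is known about the divergence equation. On Lipschitz domains, Bogovski\u{\i}'s operator solves it with control of support in many function spaces \cite{BO,CM}, and we claim no novelty for that case of our linear estimates. In Sobolev spaces it was solved on John domains by Acosta, Dur\'an and Muschietti \cite{ADM}. Section \ref{s:flat} adapts the decomposition along chains of Diening, R\r{u}\v{z}i\v{c}ka and Schumacher \cite{DRS}, and the duality with weighted Poincar\'e inequalities of Dur\'an, Muschietti, Russ and Tchamitchian \cite{DMRT}. The necessity of the John condition in the Sobolev setting was proved in \cite{ADM,JKK} for domains with a separation property. Theorem \ref{t:john} needs no such assumption.

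\subsection{Reduction to the linearized problem}
Both theorems rest on the next one, which involves no geometric hypothesis and no smallness.

\begin{thm}\label{t:equiv}
Let $\Om\subset\R^n$ be any open set (possibly $\R^n$), let $E\supset\partial\Om$ be any closed set, and let $\inf_\Om f>0$. Consider, for $u$ and $\varphi-\id$ in $C^{r+1,\alpha}(\R^n;\R^n)$, the problems
\begin{align}
\dv u&=f-1\ \text{ in }\Om, & u&=0\ \text{ on }E,\label{e:lin}\\
\det\nabla\varphi&=f\ \text{ in }\Om, & \varphi&=\id\ \text{ on }E.\label{e:nonlin}
\end{align}
\begin{enumerate}
\item[(a)] If $u$ solves \eqref{e:lin}, then \eqref{e:nonlin} has a solution $\varphi\in\Diff^{r+1,\alpha}(\R^n)$ with $\varphi(\Om)=\Om$ and $\|\varphi-\id\|_{C^{r+1,\alpha}}\le C\|u\|_{C^{r+1,\alpha}}$.
\item[(b)] If $\varphi$ solves \eqref{e:nonlin}, then \eqref{e:lin} has a solution $u$ with $\|u\|_{C^{r+1,\alpha}}\le C\|\varphi-\id\|_{C^{r+1,\alpha}}$.
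\end{enumerate}
The constant depends only on $n,r,\alpha,\gamma$ and on a bound for $\|u\|_{C^{1,\gamma}}+\sup_\Om1/f$ in \emph{(a)}, or for $\|\varphi-\id\|_{C^{1,\gamma}}$ in \emph{(b)}. In both directions, if the given field ($u$ or $\varphi-\id$) vanishes on $E$ with its derivatives up to order $r+1$, then so does the field produced.
\end{thm}

Moser's method \cite{MO} joins $u$ to $0$ by a path $u_t$ and integrates the field $-\dot u_t/(1+\dv u_t)$. Along a straight path the denominator costs a derivative. We use a path that first removes the oscillations of $u$ one scale at a time, each at a distance from $E$ at least comparable to its scale. What remains is rough only at $E$, where the vanishing of the numerator makes up for the loss. Correcting the Jacobian scale by scale is an idea of Rivi\`ere and Ye \cite{RY}, and Moser's flow along a smoothing of the density was used by Aviny\'o, Sol\`a-Morales and Val\`encia \cite{ASV}. The new points are the adaptation to an arbitrary closed set, and the converse.

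\subsection{Limitations}
One would like \eqref{e:est} with $C=C(r,\alpha,\Om)$ for all $f$. This is false, even without boundary or support conditions. Theorem \ref{t:imp} shows that neither of the two terms bounded by $M$ can be dispensed with. We do not determine the optimal growth of $C$ with $M$. Nor do we treat $\alpha\in\{0,1\}$; for $r=\alpha=0$ solutions need not exist \cite{BK,MC}.

\section{\textbf{Notation and conventions}}

For $\sigma=k+\beta$ with $k\ge0$ an integer and $0\le\beta<1$, we write $C^\sigma$ for $C^{k,\beta}$. Functions in $C^\sigma(\R^n)$ have bounded derivatives up to order $k$, and $\|\cdot\|_\sigma$ is the norm. The space $C^\sigma(\Ob)$ consists of their restrictions, with the quotient norm. For Lipschitz $\Om$ this is the usual space, with an equivalent norm. A diffeomorphism $\varphi$ belongs to $\Diff^\sigma(\R^n)$ if $\varphi-\id$ and $\varphi^{-1}-\id$ belong to $C^\sigma$. Distances to the empty set are infinite. We put
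\[
s=r+\alpha,
\]
and \emph{an estimate involving $\tau$ is asserted for both $\tau=\gamma$ and $\tau=s$}. Constants may always depend on $n,r,\alpha,\gamma$ and on the order of differentiation.

\begin{defn}
(\emph{Flatness}). Let $\sigma>0$ be a non-integer, $E$ a closed set and $d_E=\dist(\cdot,E)$. A function $g\in C^\sigma(\R^n)$ is \emph{$\sigma$-flat on $E$} if it vanishes there with its derivatives of order less than $\sigma$. By Taylor's formula this holds if and only if $|g|\le Ad_E^\sigma$ for some $A$, and then
\begin{equation}\label{e:flat}
|\nabla^kg|\le C\|g\|_\sigma\, d_E^{\sigma-k}\qquad(0\le k<\sigma).
\end{equation}
Thus $C_0^\sigma(\Om)$ consists of the functions that are $\sigma$-flat on $\R^n\setminus\Om$.
\end{defn}

\begin{defn}\label{d:john}
(\emph{John domain}). A domain $\Om$ is a \emph{John domain} with constant $c_0\ge1$ if there is $x_*\in\Om$ with the following property. Every $x\in\Om$ is joined to $x_*$ by a curve $\varGamma:[0,\ell]\to\Om$, parametrized by arc length from $x$, such that $t\le c_0\,d(\varGamma(t))$ for all $t$. Lipschitz domains are John domains.
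\end{defn}

\section{\textbf{Flows of dyadic sums of vector fields}}

Fix $\rho\in C_c^\infty(B(0,1))$ with integral $1$ and vanishing moments of orders $1,\dots,r+1$. Let $S_j$ be convolution with $2^{jn}\rho(2^j\cdot)$. Put $\Delta_0=S_0$ and $\Delta_j=S_j-S_{j-1}$ for $j\ge1$. We recall a standard description of H\"older spaces.

\begin{lem}\label{l:dyadic}
Let $0<\sigma<r+2$ be a non-integer.
\begin{enumerate}
\item[(a)] If $g\in C^\sigma(\R^n)$, then $g=\sum_{j\ge0}\Delta_jg$, and $\|\Delta_jg\|_k\le C2^{j(k-\sigma)}\|g\|_\sigma$ for all integers $k\ge0$.
\item[(b)] If $\|g_j\|_k\le A2^{j(k-\sigma)}$ for all $j\ge0$ and for $k=0$ and $k=r+2$, then $\|\sum_jg_j\|_\sigma\le CA$.
\end{enumerate}
\end{lem}

\begin{proof}
For $j\ge1$, the kernel of $\nabla^k\Delta_j$ is supported in $B(0,2^{1-j})$, has $L^1$ norm at most $C2^{jk}$, and annihilates polynomials of degree at most $r+1$. Subtracting a Taylor polynomial from $g$ gives (a). In (b), the Landau--Kolmogorov inequalities give the same bound, up to a constant, for $0<k<r+2$. With $k=\lfloor\sigma\rfloor$, it remains to sum over $j$ the inequalities
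\[
|\nabla^kg_j(x)-\nabla^kg_j(y)|\le CA2^{j(k-\sigma)}\min(1,2^j|x-y|).\qedhere
\]
\end{proof}

\begin{lem}\label{l:flow}
For $j\ge0$ and $t\in[0,2]$, let $X_t^j$ be smooth vector fields on $\R^n$, piecewise continuous in $t$, such that
\begin{equation}\label{e:Xj}
\int_0^2\|X_t^j\|_k\,dt\le A_\tau2^{j(k-\tau-1)}\qquad(0\le k\le r+2).
\end{equation}
Then $X_t=\sum_jX_t^j$ generates a flow $\varphi_t$ of $C^1$ diffeomorphisms with $\varphi_0=\id$. Moreover $\varphi_2\in\Diff^{s+1}(\R^n)$ and $\|\varphi_2-\id\|_{s+1}\le CA_s$. This constant, and the Lipschitz constants of $\varphi_t^{\pm1}$, depend only on a bound for $A_\gamma$.
\end{lem}

\begin{proof}
We have $\sum_j\int_0^2\|X_t^j\|_1\,dt\le CA_\gamma$. Hence $X_t$ and the partial sums $Y_t^m=\sum_{j\le m}X_t^j$ generate flows $\varphi_t$ and $\varphi_t^m$ of $C^1$ diffeomorphisms. These and their inverses have Lipschitz constants at most $e^{CA_\gamma}$. Gronwall's inequality gives
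\[
\|\varphi_2^m-\varphi_2\|_0\le C\sum_{j>m}\int_0^2\|X_t^j\|_0\,dt\le CA_s2^{-m(s+1)}.
\]
Let $k=r+2$. We use the classical inequality
\[
\|Y\circ\psi\|_k\le C\big(\|Y\|_k+\|Y\|_1\|\psi-\id\|_k\big),
\]
where $C$ depends on a bound for $\|\nabla\psi\|_0$ (see \cite[Theorem A.8]{HO}). Apply it to $\varphi_t^m-\id=\int_0^tY_{t'}^m\circ\varphi_{t'}^m\,dt'$. As $k>s+1$, Gronwall's inequality now gives
\[
\|\varphi_2^m-\id\|_k\le C\int_0^2\|Y_t^m\|_k\,dt\le CA_s2^{m(k-s-1)}.
\]
The estimate follows from Lemma \ref{l:dyadic}(b), with $g_0=\varphi_2^0-\id$ and $g_m=\varphi_2^m-\varphi_2^{m-1}$. The inverse of $\varphi_2$ has bounded gradient, so it has the same regularity as $\varphi_2$.
\end{proof}

\section{\textbf{Equivalence with the linearized problem}}

One path serves for both directions of Theorem \ref{t:equiv}.

\begin{lem}\label{l:path}
Let $u\in C^{s+1}(\R^n;\R^n)$ vanish on a closed set $E$, let $\|u\|_{1+\gamma}\le N$, and let $J\ge0$ be an integer. There is a path $u_t$, $t\in[0,2]$, from $u_0=u$ to $u_2=0$, continuous in $C^1$ and affine on each interval $[2^{-j},2^{1-j}]$, $j\ge0$, with the following properties.
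\begin{enumerate}
\item Each $u_t$ vanishes on $E$, and for $t>0$ it is smooth outside $E$.
\item $\|u_t-u\|_1\le C_0N2^{-J\gamma}$ for $t\le1$, with $C_0$ independent of $N$, $J$ and $E$.
\item If $F:\R^{n\times n}\to\R^{n\times n}$ is smooth, then $X_t=F(\nabla u_t)\dot u_t$ is a sum $\sum_jX_t^j$ as in Lemma \ref{l:flow}, with $A_\tau=C(F,N,J)\|u\|_{\tau+1}$.
\item If $u$ is $(s+1)$-flat on $E$, there is $A$ such that $\int_0^2\sup_{\{d_E\le\delta\}}|X_t|\,dt\le A\delta^{s+1}$ for all $\delta>0$.
\end{enumerate}
\end{lem}

\begin{proof}
(A) \emph{The path.} Put $\chi_j=0$ for $j\le J$. For $j>J$, mollify the indicator function of $\{d_E\ge2^{1-j}\}$ to obtain $\chi_j$ with
\[
\chi_j=0\ \text{ on }\{d_E\le2^{-j}\},\qquad\chi_j=1\ \text{ on }\{d_E\ge3\cdot2^{-j}\},\qquad\|\chi_j\|_k\le C2^{jk}.
\]
Let $a_j=\chi_j\Delta_ju$ and $b_j=(1-\chi_j)\Delta_ju$. By Lemma \ref{l:dyadic}(a) and Leibniz's rule,
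\begin{equation}\label{e:ab}
\|a_j\|_k+\|b_j\|_k\le C2^{j(k-\tau-1)}\|u\|_{\tau+1}\qquad(k\ge0).
\end{equation}
Let $v=\sum_jb_j=u-\sum_ja_j$. Let $\lambda_j(t)$ be $1$ for $t\le2^{-j}$, $0$ for $t\ge2^{1-j}$, and affine in between. Define
\[
u_t=v+\sum_{j>J}\lambda_j(t)a_j\quad(0\le t\le1),\qquad u_t=(2-t)v\quad(1\le t\le2).
\]
All the $a_j$, and hence $v$, vanish on $E$. Near a point outside $E$ only finitely many $b_j$ are nonzero, and for $t>0$ only finitely many $\lambda_j(t)$ are nonzero. This proves (1). Property (2) and the continuity of the path follow from \eqref{e:ab} with $k=1$ and $\tau=\gamma$.

From now on $C$ may depend on $F$, $N$ and $J$. Suppose that $p$ is a linear combination of the $a_i$ and $b_i$ with $i\le m$, with coefficients in $[0,1]$. Then \eqref{e:ab} with $\tau=\gamma$ and the chain rule give
\begin{equation}\label{e:p}
\|p\|_{k+1}+\|F(\nabla p)\|_k+\|F'(\nabla p)\|_k\le C2^{mk}\qquad(k\ge0).
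\end{equation}

(B) \emph{The times $t<1$.} Let $2^{-j}<t<2^{1-j}$ with $j\ge1$, so that $\dot u_t=-2^ja_j$. We have $\lambda_i(t)=0$ for $i>j$. On a neighbourhood of $\supp a_j$, all the $b_i$ with $i\ge j+2$ vanish. There $u_t$ therefore coincides with a combination $p$ as above, with $m=j+1$. Hence $X_t=-2^jF(\nabla p)a_j$ is smooth, and
\[
\|X_t\|_k\le C2^j\,2^{j(k-\tau-1)}\|u\|_{\tau+1}.
\]
On this interval, whose length is $2^{-j}$, we take $X_t^j=X_t$ and $X_t^i=0$ for $i\ne j$.

(C) \emph{The times $t>1$.} Here $X_t=-F(\lambda\nabla v)v$ with $\lambda=2-t$. Let $v_j=\sum_{i\le j}b_i$ and $v_{-1}=0$. Since $v_j\to v$ in $C^1$, we have $X_t=\sum_jX_t^j$, where
\begin{align*}
-X_t^j&=F(\lambda\nabla v_j)v_j-F(\lambda\nabla v_{j-1})v_{j-1}=F(\lambda\nabla v_j)b_j+D_jv_{j-1},\\
D_j&=\int_0^1F'\big(\lambda\nabla(v_{j-1}+\mu b_j)\big)[\lambda\nabla b_j]\,d\mu.
\end{align*}
By \eqref{e:ab} and \eqref{e:p},
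\[
\|F(\lambda\nabla v_j)b_j\|_k\le C2^{j(k-\tau-1)}\|u\|_{\tau+1},\qquad\|D_j\|_k\le C2^{j(k-\tau)}\|u\|_{\tau+1}.
\]
The matrix $D_j$ is supported in $\supp b_j$. We claim that
\[
|\nabla^kv_{j-1}|\le C2^{j(k-1)}\quad\text{on }\supp b_j\qquad(k\ge0).
\]
For $k\ge1$ this follows from \eqref{e:p}. For $k=0$ and $j\le J$ it holds because $C$ may depend on $J$. For $k=0$ and $j>J$, note that $d_E\le3\cdot2^{-j}$ on $\supp b_j$. As $v$ vanishes on $E$ and $\|v\|_1\le C$, we have $|v|\le C2^{-j}$ there. Also $\|v-v_{j-1}\|_0\le C2^{-j}$ by \eqref{e:ab}, and the claim follows. Leibniz's rule now gives $\|X_t^j\|_k\le C2^{j(k-\tau-1)}\|u\|_{\tau+1}$. Together with (B), this proves (3).

(D) \emph{Flatness.} On $\{d_E\le\delta\}$ we have $a_j=0$ unless $2^{-j}\le\delta$. So the suprema of the $|a_j|$ on this set add up to at most $C\|u\|_{s+1}\delta^{s+1}$. By \eqref{e:flat}, a bound of the same form holds there for $|v|\le|u|+\sum_j|a_j|$. Since $|X_t|\le C|\dot u_t|$, (4) follows.
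\end{proof}

\begin{proof}[Proof of Theorem \ref{t:equiv}]
(A) \emph{From $u$ to $\varphi$.} Let $N\ge1$ bound $\|u\|_{1+\gamma}+\sup_\Om1/f$. Take the path of Lemma \ref{l:path} and put $f_t=1+\dv u_t$. By (2), we can choose $J$ depending only on $N$ so that $f_t\ge1/(2N)$ in $\Om$ for $t\le1$. The same bound holds for $t\ge1$, when $f_t$ is a convex combination of $f_1$ and $1$. Choose a smooth $\beta:\R\to\R$ with $\beta(y)=1/y$ for $y\ge1/(2N)$, and let $F(\xi)=-\beta(1+\tr\xi)I$. Then $f_tX_t=-\dot u_t$ in $\Om$. Lemma \ref{l:flow} gives a flow $\varphi_t$, and $\varphi=\varphi_2$ has the stated regularity and estimate.

Since $X_t=0$ on $E$, the flow fixes $E$ pointwise and preserves each component of $\R^n\setminus E$. As $\partial\Om\subset E$, the set $\Om\setminus E$ is a union of such components. So $\varphi_t(\Om)=\Om$. At a point of $\Om\setminus E$, on each interval $(2^{-j},2^{1-j})$, property (1) allows us to compute
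\[
\frac{d}{dt}\big[f_t(\varphi_t)\det\nabla\varphi_t\big]=\big(\partial_tf_t+\dv(f_tX_t)\big)(\varphi_t)\,\det\nabla\varphi_t=0.
\]
The expression in square brackets is continuous on $[0,2]$, hence constant. Since $f_0=f$ and $f_2=1$, we get $\det\nabla\varphi=f$ in $\Om\setminus E$. The identity extends to $\Om\cap\partial E$ by continuity. At interior points of $E$ in $\Om$, both sides equal $1$.

The $\varphi_t$ are uniformly Lipschitz and fix $E$, so $d_E(\varphi_t(x))\le Cd_E(x)$. If $u$ is flat on $E$, then (4) gives $|\varphi(x)-x|\le A(Cd_E(x))^{s+1}$. Thus $\varphi-\id$ is flat on $E$.

(B) \emph{From $\varphi$ to $u$.} Apply Lemma \ref{l:path} to $\varphi-\id$ with $J=0$, and call the path $w_t$. Take $F(\xi)=-\adj(I+\xi)$, where $\adj$ is the transpose of the cofactor matrix, and set
\[
u=\int_0^2X_t\,dt=\sum_j\int_0^2X_t^j\,dt.
\]
By (3) and Lemma \ref{l:dyadic}(b), $\|u\|_{s+1}\le C\|\varphi-\id\|_{s+1}$. Clearly $u=0$ on $E$, and (4) gives the statement on flatness. Outside $E$, Piola's identity $\dv\cof(I+\nabla w_t)=0$ yields
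\[
\dv X_t=-\partial_t\det(I+\nabla w_t).
\]
Since $\int_0^2\|X_t\|_1\,dt<\infty$, we may integrate in $t$ to get $\dv u=\det\nabla\varphi-1$ outside $E$. This extends to $E$ as in (A).
\end{proof}

\section{\textbf{The linearized problem when $h$ is flat outside $\Om$}}\label{s:flat}

Let $\Om$ be a domain. In this section constants may depend on $\diam\Om$. Take a locally finite Whitney covering of $\Om$ by balls $B_i=B(x_i,R_i)$, with $R_i=d(x_i)/100$, such that the balls $5B_i$ have overlap bounded in terms of $n$. It comes with a partition of unity $0\le\eta_i\in C_c^\infty(B_i)$ satisfying $|\nabla^k\eta_i|\le CR_i^{-k}$ (cf.\ \cite[Chapter VI]{ST}).

Write $i\sim j$ if $i\ne j$ and $B_i\cap B_j\ne\emptyset$. Then $R_j\le2R_i$, and each $i$ has boundedly many neighbours. For $i\sim j$, fix $\theta_{ij}=\theta_{ji}\in C_c^\infty(2B_i\cap2B_j)$ with integral $1$ and $|\nabla^k\theta_{ij}|\le CR_i^{-n-k}$.

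For non-integer $\sigma>0$, call $g_i$ a \emph{$\sigma$-piece of size $A$} if $\supp g_i\subset5B_i$ and $\|g_i(x_i+R_i\,\cdot)\|_\sigma\le AR_i^\sigma$. If this holds for every $i$, then
\begin{equation}\label{e:glue}
\sum_ig_i\in C_0^\sigma(\Om),\qquad\Big\|\sum_ig_i\Big\|_\sigma\le CA.
\end{equation}
Indeed, $\|g_i\|_\sigma\le CA$, and any two points lie in boundedly many of the supports. So the finite partial sums have norm at most $CA$. They converge in $C^{\lfloor\sigma\rfloor}$ because $R_i\to0$, and the limit is bounded by $CAd^\sigma$.

We use the following known fact (\cite[Theorem 3]{TE} for a ball; see also \cite{BO,CM}). There is a linear operator $\mathcal B$, independent of $\tau$, such that for $g\in C^\tau(\R^n)$ supported in $B(0,2)$ with $\int g=0$,
\[
\dv\mathcal Bg=g,\qquad\supp\mathcal Bg\subset B(0,5),\qquad\|\mathcal Bg\|_{\tau+1}\le C\|g\|_\tau.
\]

\begin{lem}\label{l:flux}
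Let $h\in C_0^s(\Om)$ and $m_i=\int\eta_ih$. Suppose that there are numbers $\varPhi_{ij}=-\varPhi_{ji}$, zero unless $i\sim j$, with
\[
\sum_j\varPhi_{ij}=m_i,\qquad|\varPhi_{ij}|\le A_\tau R_i^{n+\tau}.
\]
Then there is $u\in C_0^{s+1}(\Om)$ with $\dv u=h$ and $\|u\|_{\tau+1}\le C(\|h\|_\tau+A_\tau)$. It vanishes outside the union of those balls $5B_i$ for which $\eta_ih$ or some $\varPhi_{ij}$ is nonzero.
\end{lem}

\begin{proof}
Let $h_i=\eta_ih-\sum_j\varPhi_{ij}\theta_{ij}$. This function is supported in $2B_i$ and has integral zero. By \eqref{e:flat}, it is a $\tau$-piece of size $C(\|h\|_\tau+A_\tau)$. By antisymmetry, $\sum_ih_i=h$. Define $u_i$ by
\[
u_i(x_i+R_iy)=R_i\,\mathcal B[h_i(x_i+R_i\,\cdot)](y).
\]
Then $\dv u_i=h_i$, and $u_i$ is a $(\tau+1)$-piece of size $C(\|h\|_\tau+A_\tau)$. Take $u=\sum_iu_i$ and use \eqref{e:glue}.
\end{proof}

\begin{thm}\label{t:linjohn}
Let $\Om$ be a John domain with constant $c_0$, and let $h\in C_0^s(\Om)$ have integral zero. There is $u\in C_0^{s+1}(\Om)$ with $\dv u=h$ and $\|u\|_{\tau+1}\le C\|h\|_\tau$, such that
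\[
u(x)=0\quad\text{whenever}\quad\dist(x,\supp h)>\varLambda_1d(x).
\]
Here $C=C(c_0,\diam\Om)$ and $\varLambda_1=\varLambda_1(c_0)$.
\end{thm}

\begin{proof}
Number the balls so that $x_*\in B_0$. For each $l$, take a John curve from $x_l$ to $x_*$. Among the balls meeting it, select a chain of distinct balls leading from $B_l$ to $B_0$, consecutive ones being neighbours. If $B_i$ belongs to this chain, it contains a point $y$ of the curve. Then $|x_l-y|\le c_0d(y)\le101c_0R_i$ and $d(x_l)\le(1+c_0)d(y)$. Hence
\begin{equation}\label{e:shadow}
B_l\subset\kappa B_i,\qquad\kappa=\kappa(c_0)\ge1.
\end{equation}

Let $\epsilon_{ij}^l$ be $1$ if the chain of $l$ steps from $B_i$ to $B_j$, $-1$ if it steps from $B_j$ to $B_i$, and $0$ otherwise. Put $\varPhi_{ij}=\sum_l\epsilon_{ij}^lm_l$. Since $\sum_j\epsilon_{ij}^l=\delta_{il}-\delta_{i0}$ and $\sum_lm_l=0$, we have $\sum_j\varPhi_{ij}=m_i$. By \eqref{e:shadow} and \eqref{e:flat},
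\[
|\varPhi_{ij}|\le\int_{\kappa B_i}|h|\le C\|h\|_\tau R_i^{n+\tau}.
\]
Apply Lemma \ref{l:flux}. If $u(x)\ne0$, then $x\in5B_i$ for some $i$ such that $\kappa B_i$ meets $\supp h$. Therefore $\dist(x,\supp h)\le(5+\kappa)R_i\le(5+\kappa)d(x)$.
\end{proof}

On a general domain, the numbers $\varPhi_{ij}$ can be found by duality whenever they exist. With Theorem \ref{t:equiv}, this settles the nonlinear problem for each individual $f$.

\begin{thm}\label{t:crit}
Let $\Om$ be any domain, $f>0$ and $h=f-1\in C_0^s(\Om)$. There is $\varphi\in\Diff^{s+1}(\R^n)$ with $\det\nabla\varphi=f$ and $\varphi-\id\in C_0^{s+1}(\Om)$ if and only if, for some $A$,
\begin{equation}\label{e:crit}
\Big|\int_\Om hg\Big|\le A\int_\Om|\nabla g|\,d^{s+1}\qquad\text{for all }g\in C_c^\infty(\Om).
\end{equation}
If $\varphi$ exists, then $A$ can be bounded in terms of $\|\varphi-\id\|_{s+1}$.
\end{thm}

\begin{proof}
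Given $\varphi$, Theorem \ref{t:equiv}(b) with $E=\R^n\setminus\Om$ provides $u\in C_0^{s+1}(\Om)$ with $\dv u=h$. By \eqref{e:flat}, $|u|\le C\|u\|_{s+1}d^{s+1}$. Integration by parts gives \eqref{e:crit} and the bound on $A$.

Conversely, assume \eqref{e:crit}. The Hahn--Banach theorem in $L^1(\Om,d^{s+1}dx)$ gives a measurable field $V$ with $|V|\le Ad^{s+1}$ and $\int hg=-\int V\cdot\nabla g$ for all $g\in C_c^\infty(\Om)$. Put
\[
\varPhi_{ij}=\int(\eta_i\nabla\eta_j-\eta_j\nabla\eta_i)\cdot V.
\]
Then $|\varPhi_{ij}|\le CAR_i^{n+s}\le C'AR_i^{n+\gamma}$ and $\sum_j\varPhi_{ij}=-\int\nabla\eta_i\cdot V=m_i$. Lemma \ref{l:flux} and Theorem \ref{t:equiv}(a) produce $\varphi$.
\end{proof}

\section{\textbf{The linearized problem near a $C^{r+1,\alpha}$ boundary}}

We now reduce general data to flat data. The boundary is flattened by a shear. This map preserves both volume and the vertical direction, so no derivative of the boundary is lost.

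\begin{lem}\label{l:lift}
Let $\Om$ be a $C^{s+1}$ domain and $h\in C^s(\Ob)$. There is $w\in C^{s+1}(\R^n;\R^n)$, vanishing on $\partial\Om$, such that $h'=(h-\dv w)\mathbf 1_\Om$ belongs to $C_0^s(\Om)$ and
\[
\|w\|_{\tau+1}+\|h'\|_\tau\le C(\Om)\|h\|_{C^\tau(\Ob)}.
\]
Moreover, $w(x)=0$ at each $x\in\Om$ with $\dist(x,\supp h)>\varLambda_0d(x)$, where $\varLambda_0=\varLambda_0(r,\Om)$.
\end{lem}

\begin{proof}
(A) \emph{Localization.} Split $h$ by a fixed finite partition of unity. For the term supported in a compact subset of $\Om$, take $w=0$. After a rigid motion, each other term is supported in a fixed compact subset of a set
\[
U=\{|x'|<a,\ |x_n-\phi(x')|<a\},\qquad\Om\cap U=\{x\in U:x_n>\phi(x')\},
\]
where $\phi\in C^{s+1}(\R^{n-1})$. So assume that $h$ has this form. Put $\varSigma(x)=(x',x_n-\phi(x'))$.

On $\{y_n\ge0\}$, let $g$ be $h\circ\varSigma^{-1}$ in $\varSigma(U)$ and zero elsewhere. For $y_n<0$ put $g(y)=\sum_{i=1}^{r+1}c_ig(y',-iy_n)$, where $\sum_ic_i(-i)^k=1$ for $0\le k\le r$. Then $\|g\|_\tau\le C\|h\|_{C^\tau(\Ob)}$.

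(B) \emph{The half-space.} Fix $\omega\in C_c^\infty((-2,2))$ equal to $1$ on $[-1,1]$. Let $g_{j_0}=S_{j_0}g$ and $g_j=\Delta_jg$ for $j>j_0$, and put
\[
p=\sum_{j\ge j_0}P_j,\qquad P_j(y)=\omega(2^jy_n)\int_0^{y_n}g_j(y',t)\,dt.
\]
We choose $j_0=j_0(\Om)$ so large that $p$ is supported in a fixed compact subset of $\varSigma(U)$. Since $|y_n|\le2^{1-j}$ on $\supp P_j$, Lemma \ref{l:dyadic}(a) gives $\|P_j\|_k\le C2^{j(k-\tau-1)}\|g\|_\tau$. Hence $\|p\|_{\tau+1}\le C\|g\|_\tau$. Clearly $p=0$ on $\{y_n=0\}$.

In the series $e:=g-\partial_np=\sum_j(g_j-\partial_nP_j)$, the $j$-th term vanishes for $|y_n|<2^{-j}$ and is bounded by $C2^{-js}\|g\|_s$. So $|e|\le C\|g\|_s|y_n|^s$, and $e$ is $s$-flat on $\{y_n=0\}$. Consequently $e_+=e\mathbf 1_{\{y_n>0\}}$ is of class $C^s$, is $s$-flat on $\{y_n\le0\}$, and satisfies $\|e_+\|_\tau\le C\|g\|_\tau$.

Set $w=(0,\dots,0,p\circ\varSigma)$. Then $w=0$ on $\partial\Om$ and $\dv w=(\partial_np)\circ\varSigma$, so $h'=e_+\circ\varSigma$. The estimates follow because $\phi\in C^{s+1}$.

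(C) \emph{The support.} For $y_n>0$, summation by parts gives
\[
p(y)=\sum_{j\ge j_0}\big(\omega(2^jy_n)-\omega(2^{j+1}y_n)\big)\int_0^{y_n}S_jg(y',t)\,dt.
\]
Only the terms with $2^{-j}<2y_n$ can be nonzero. So $p(y)$ depends only on the values of $g$ within distance $3y_n$ of $y$. These depend only on values in the upper half-space within distance $C(r)y_n$ of $y$. Finally, $\varSigma$ is bi-Lipschitz, and $x_n-\phi(x')\le Cd(x)$ for $x\in\Om$ in a fixed compact subset of $U$. The last assertion follows.
\end{proof}

\section{\textbf{The main results}}

\begin{proof}[Proof of Theorem \ref{t:main}]
(A) \emph{Existence.} Let $h=f-1$ and $K=\supp h$, and take $w,h'$ from Lemma \ref{l:lift}. Since $w=0$ on $\partial\Om$, we have $\int h'=0$. Theorem \ref{t:linjohn} gives $u'\in C_0^{s+1}(\Om)$ with $\dv u'=h'$. The field $u=w+u'$ satisfies
\[
\dv u=h\ \text{ in }\Om,\qquad u=0\ \text{ on }\partial\Om,\qquad\|u\|_{\tau+1}\le C\|h\|_{C^\tau(\Ob)}.
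\]
Every $y\in\supp h'$ satisfies $\dist(y,K)\le\varLambda_0d(y)$. If $u'(x)\ne0$, there is such a $y$ with $|x-y|\le\varLambda_1d(x)$, and then $d(y)\le(1+\varLambda_1)d(x)$. Hence $u(x)=0$ at each $x\in\Om$ with $\dist(x,K)>\varLambda d(x)$, where $\varLambda=\varLambda_1+\varLambda_0(1+\varLambda_1)$.

Apply Theorem \ref{t:equiv}(a) with $E=\{u=0\}$. The estimate with $\tau=\gamma$ bounds $\|u\|_{1+\gamma}$ in terms of $M$, and the one with $\tau=s$ then gives \eqref{e:est}. The restriction of $\varphi$ to $\Ob$ also satisfies \eqref{e:dir} and \eqref{e:supp}.

(B) \emph{Necessity of the boundary regularity.} Extend $\varphi-\id$ to $\R^n$ in the class $C^{s+1}$, and let $z\in\partial\Om$. As $\det\nabla\varphi(z)=f(z)\ne1$, some component of $\varphi-\id$ has nonzero gradient at $z$. By the implicit function theorem, in a small cylinder $U$ about $z$ the zero set of that component is a $C^{s+1}$ graph. The graph contains $\partial\Om\cap U$ and divides $U$ into two connected open sets. Each of them lies either in $\Om$ or in $\R^n\setminus\Ob$. Since $z\in\partial\Om=\partial\Ob$, both cases occur. Thus $\Om\cap U$ is exactly one side of the graph.
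\end{proof}

\begin{proof}[Proof of Theorem \ref{t:john}]
(A) \emph{Sufficiency of the John condition.} Take $u$ from Theorem \ref{t:linjohn} with $h=f-1$. It is $(s+1)$-flat on
\[
E=(\R^n\setminus\Om)\cup\overline{\{x:\dist(x,\supp h)>\varLambda_1d(x)\}}.
\]
Theorem \ref{t:equiv}(a), applied on $\R^n$ with this $E$, gives (b) together with \eqref{e:est} and \eqref{e:supp}. These imply (c).

(B) \emph{A weighted inequality.} Assume (b) or (c). With the notation of Section \ref{s:flat}, let
\[
H=\sum_iR_i^s\eta_i,\qquad H_m=\sum_{R_i\ge1/m}R_i^s\eta_i.
\]
By \eqref{e:glue}, these functions are bounded in $C_0^s(\Om)$. Also $H\ge(d/101)^s$, $H_m\in C_c^\infty(\Om)$, and $H_m\to H$ uniformly. Fix $\theta\in C_c^\infty(\Om)$ with integral $1$, and put $\delta=\dist(\supp\theta,\partial\Om)$. For a small $\epsilon'>0$, the functions
\[
h=\epsilon'\Big(H-\theta\int H\Big),\qquad h_m=\epsilon'\Big(H_m-\theta\int H_m\Big)
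\]
make $1+h$ and $1+h_m$ admissible, with $\|h_m\|_s$ as small as we wish.

Under (b), Theorem \ref{t:crit} gives \eqref{e:crit} for $h$. Under (c), it gives \eqref{e:crit} for $h_m$ with $A$ independent of $m$, and so again for $h$. By mollification, \eqref{e:crit} extends to Lipschitz test functions with compact support. Hence there is $A'$ such that
\begin{equation}\label{e:cheeger}
\int g\,d^s\le A'\int|\nabla g|\,d^{s+1}
\end{equation}
for every Lipschitz $g\ge0$ with compact support in $\{0<d<\delta\}$.

(C) \emph{Doubling the distance to the boundary.} Fix $x\in\Om$ with $d(x)<\delta/2$. The quasihyperbolic length of a curve $\varGamma$ in $\Om$ is $\int_\varGamma|dz|/d(z)$. Let $q(y)$ be its infimum over curves from $x$ to $y$. The function $q$ is locally Lipschitz, with $|\nabla q|\le1/d$ and $q(y)\ge|\log(d(y)/d(x))|$. So the sets $D_t=\{q<t\}$ are relatively compact in $\Om$. Put $V(t)=\int_{D_t}d^s$.

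Suppose that $d<2d(x)$ throughout $D_T$, for some integer $T\ge3$. Then $B(x,d(x)/2)\subset D_1$ and $D_T\subset B(x,2Td(x))$. Therefore
\[
V(1)\ge c\,d(x)^{n+s},\qquad V(T)\le CT^nd(x)^{n+s}.
\]
For $t=1,\dots,T-2$, apply \eqref{e:cheeger} to $g=\min(1,(t+1-q)_+)$. This gives $V(t)\le A'(V(t+1)-V(t))$. It follows that
\[
c\,(1+1/A')^{T-2}\le CT^n,
\]
which fails for some integer $T=T_0\ge3$ independent of $x$.

Thus some curve from $x$, of quasihyperbolic length less than $T_0$, reaches a point where $d=2d(x)$. Stop it at the first such point. Along it $e^{-T_0}d(x)\le d\le2d(x)$, and its Euclidean length is at most $2T_0d(x)$.

(D) \emph{The John curves.} Starting from $x$, concatenate such curves until the compact set $\{d\ge\delta/2\}$ is reached. On the $m$-th curve ($m=0,1,\dots$) we have $d\ge e^{-T_0}2^md(x)$, while the length travelled is at most $4T_02^md(x)$. The total length is at most $4T_0\delta$. The points of the compact set can be joined to a fixed $x_*$ by curves of bounded length on which $d$ is bounded below. Hence $\Om$ is a John domain.
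\end{proof}

The pullback equation follows by conjugation, as in \cite{TE2}.

\begin{cor}
Let $\Om$ be a $C^{s+1}$ domain, and let $f,g\in C^s(\Ob)$ be positive with equal integrals. There is $\varphi\in\Diff^{s+1}(\Ob,\Ob)$ with $g(\varphi)\det\nabla\varphi=f$ and $\varphi=\id$ on $\partial\Om$, which satisfies \eqref{e:supp} with $\supp(f-g)$ in place of $\supp(f-1)$. Both $\varLambda$ and $\|\varphi\|_{C^{s+1}(\Ob)}$ are bounded in terms of $\Om$ and the $C^s$ norms of $f^{\pm1}$ and $g^{\pm1}$.
\end{cor}

\begin{proof}
Normalize the mean values to $1$. By Theorem \ref{t:main}, solve $\det\nabla\varPsi=g$ and then $\det\nabla\psi=(f/g)\circ\varPsi^{-1}$. The map $\varphi=\varPsi^{-1}\circ\psi\circ\varPsi$ satisfies the equation and the boundary condition. The support condition carries over because $\varPsi$ is bi-Lipschitz.
\end{proof}

\begin{rem}
Let $\Om$ be a John domain, and let $f\in C^s(\Ob)$ be positive with mean value $1$. Then \eqref{e:dir} is solvable if and only if some $w\in C^{s+1}(\R^n;\R^n)$ vanishing on $\partial\Om$ satisfies $(f-1-\dv w)\mathbf 1_\Om\in C_0^s(\Om)$. Necessity is Theorem \ref{t:equiv}(b). Sufficiency is step (A) in the proof of Theorem \ref{t:main}, where $\int_\Om\dv w=0$ because $w\mathbf 1_\Om$ is Lipschitz.

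For example, on a cube and with $r=0$, the problem is solvable if and only if $f=1$ on the faces of dimension $n-2$. Indeed, any solution has $\nabla\varphi=I$ there. Conversely, this condition gives $|f(x)-1|\le C|x-y|^\alpha$ for $x,y$ in different facets. So the jet on $\partial\Om$ with value $0$ and derivative $(f-1)\nu\otimes\nu$, where $\nu$ is the unit normal, has a $C^{1,\alpha}$ extension $w$ by Whitney's theorem \cite[Chapter VI]{ST}.
\end{rem}

\section{\textbf{Impossibility of an estimate with a constant independent of $f$}}

Let $\mu_k=2^{-k^2}$, and let $(\xi_k)$ be a sequence of unit vectors having every unit vector as a limit point. Put
\[
W_l(x)=\sum_{k\ge l}\mu_k^s\cos(\xi_k\cdot x/\mu_k)\qquad(l\ge1).
\]
Then $\|W_l\|_s\le C$ by Lemma \ref{l:dyadic}(b), and $\|W_l\|_0\to0$ as $l\to\infty$. Adding this function to the datum forces the H\"older seminorm of a solution to detect its distortion.

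\begin{lem}\label{l:ripple}
Suppose that, in a ball centred at $z$, the map $\varphi$ is of class $C^{s+1}$ and $\det\nabla\varphi=f_*+\lambda W_l$, with $f_*$ smooth and $\lambda>0$. Let $P$ be the $\alpha$-H\"older seminorm of $\nabla^{r+1}\varphi$ in that ball. Then $\det\nabla\varphi(z)\ne0$ and
\begin{equation}\label{e:ripple}
\lambda\,|\nabla\varphi(z)|\le C(n,r,\alpha)\,P\,|\det\nabla\varphi(z)|,
\end{equation}
where $|\nabla\varphi(z)|$ is the operator norm.
\end{lem}

\begin{proof}
Let $A=\cof\nabla\varphi(z)$. Fix a unit vector $\xi$ and a number $T\ge1$. We let $k\to\infty$ along a subsequence with $\xi_k\to\xi$. Write $\partial$ for differentiation along $\xi_k$, and put $\delta g(x)=g(x)-g(x+\pi\mu_k\xi_k)$. Let $Q_k$ be an $(n-1)$-dimensional cube of side $T\mu_k$, orthogonal to $\xi_k$ and centred within $2\pi\mu_k$ of $z$, on which $\xi_k\cdot x/\mu_k+r\pi/2\in2\pi\mathbb Z$.

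(A) \emph{The datum.} On $Q_k$, the $k$-th term of $W_l$ contributes $2\mu_k^\alpha$ to $\delta\partial^rW_l$. The earlier terms contribute $O(\mu_k\mu_{k-1}^{\alpha-1})$ and the later ones $O(\mu_{k+1}^\alpha)$. Both are $o(\mu_k^\alpha)$, and so is $\delta\partial^rf_*$. Hence, uniformly on $Q_k$,
\[
\delta\partial^r\det\nabla\varphi=(2\lambda+o(1))\mu_k^\alpha.
\]

(B) \emph{The equation.} With $G=\delta\partial^r\varphi$, we also have on $Q_k$
\[
\delta\partial^r\det\nabla\varphi=A:\nabla G+o(\mu_k^\alpha).
\]
For $r=0$ this follows from the mean value theorem for the determinant. For $r\ge1$, the function $\partial^r\det\nabla\varphi$ is $\cof\nabla\varphi:\nabla\partial^r\varphi$ plus a polynomial in derivatives of $\varphi$ of order at most $r$. That polynomial and $\cof\nabla\varphi$ are Lipschitz, which gives the formula.

(C) \emph{Averaging.} We have $|\partial G|\le CP\mu_k^\alpha$. Writing $G(x)=-\int_0^{\pi\mu_k}\partial^{r+1}\varphi(x+t\xi_k)\,dt$, we see that the oscillation of $G$ on $Q_k$ is at most $CP\mu_k(T\mu_k)^\alpha$. So the derivative of $G$ in the direction of any edge of $Q_k$ has mean value $O(PT^{\alpha-1}\mu_k^\alpha)$ over $Q_k$. Expand $A:\nabla G$ in the orthonormal basis formed by $\xi_k$ and the edge directions, and average over $Q_k$. Letting $k\to\infty$, we obtain
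\[
2\lambda\le CP\big(|A\xi|+|A|T^{\alpha-1}\big).
\]
Now let $T\to\infty$. Thus $\lambda\le CP|A\xi|$ for every unit vector $\xi$. In particular $A$ is invertible, and so is $\nabla\varphi(z)$, as $n\ge2$. The least singular value of $A$ is $|\det\nabla\varphi(z)|/|\nabla\varphi(z)|$, and \eqref{e:ripple} follows.
\end{proof}

\begin{thm}\label{t:imp}
Let $\Om$ be any domain and $0<\epsilon<1/2$. There is a sequence of admissible functions $f_k$, with $\supp(f_k-1)\subset\Om$, such that
\[
\frac{\|\varphi_k-\id\|_{C^{s+1}(\Ob)}}{\|f_k-1\|_s}\longrightarrow\infty
\]
for every choice of injective maps $\varphi_k\in C^{s+1}(\Ob;\R^n)$ with $\det\nabla\varphi_k=f_k$. The sequence can be chosen to satisfy either one of the conditions
\[
\text{\emph{(a)}}\ \ \sup_k\|f_k\|_s<\infty,\qquad\qquad\text{\emph{(b)}}\ \ \sup_k\|f_k-1\|_0\le\epsilon.
\]
\end{thm}

\begin{proof}
Fix closed cubes $Q\subset\operatorname{int}Q'\subset Q'\subset\Om$. Take $\zeta\in C_c^\infty(\Om)$ with $0\le\zeta\le1$ and $\zeta=1$ near $Q'$, and $0\le\theta\in C_c^\infty(\Om\setminus\supp\zeta)$ with integral $1$. For a function $g$, put
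\[
\mathcal F(g)=1+\zeta(g-1)-\theta\int\zeta(g-1).
\]
This has mean value $1$ on $\Om$ and equals $g$ near $Q'$.

(a) For $k\ge2$ let $f_k=\mathcal F(1/k+W_{l_k})$, where $\|W_{l_k}\|_0\le1/(2k)$. These functions are admissible and bounded in $C^s$. Apply \eqref{e:ripple} at some $z\in Q$, with $\lambda=1$. Since $|\nabla\varphi_k(z)|\ge f_k(z)^{1/n}$, we obtain
\[
\|\varphi_k-\id\|_{C^{s+1}(\Ob)}\ge cf_k(z)^{1/n-1}\ge c'k^{1-1/n}.
\]

(b) We use the following result, which goes back to Burago and Kleiner \cite{BK} and McMullen \cite{MC} (see \cite{DKK} for continuous densities in all dimensions $n\ge2$). For every $\epsilon'>0$ there is a continuous $g$ on $Q$, with $|g-1|\le\epsilon'$, that is not almost everywhere the Jacobian of any bi-Lipschitz map $Q\to\R^n$.

Take smooth $g_k\in C^s(\R^n)$ with $|g_k-1|\le\epsilon'$ and $g_k\to g$ uniformly on $Q$. Let $\lambda_k=1+\|g_k\|_s$, and choose $l_k$ with $\lambda_k\|W_{l_k}\|_0\le\epsilon'/k$. Put $f_k=\mathcal F(g_k+\lambda_kW_{l_k})$. If $\epsilon'$ is small, then $\|f_k-1\|_0\le\epsilon$. Also $\|f_k-1\|_s\le C\lambda_k$, and $f_k\to g$ uniformly on $Q$.

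Suppose that the quotient in the statement is bounded along a subsequence. Then \eqref{e:ripple} gives $|\nabla\varphi_k|\le C$ on $Q'$. As $f_k\ge1/2$, also $|(\nabla\varphi_k)^{-1}|\le C$ on $Q'$. Given $x,y\in Q$, lift the segment from $\varphi_k(x)$ to $\varphi_k(y)$ to a path starting at $x$. The lift either reaches $\partial Q'$ or, by injectivity, ends at $y$. Hence
\[
C|\varphi_k(x)-\varphi_k(y)|\ge\min\big(|x-y|,\dist(Q,\partial Q')\big),
\]
and the $\varphi_k$ are uniformly bi-Lipschitz on $Q$. After translations, a subsequence converges uniformly to a bi-Lipschitz map. Its Jacobian is $g$, by the weak continuity of Jacobians. This is a contradiction.
\end{proof}

\begin{rem}
The positivity of $f$ cannot be given up at even one point. Let $W_1+|x|^2$ attain its minimum $m$ at $z$, and put $f=W_1+|x|^2-m+|x-z|^2$. Then $f$ is locally of class $C^{r,\alpha}$ and is positive except at $z$. By Lemma \ref{l:ripple}, the equation $\det\nabla\varphi=f$ has no $C^{r+1,\alpha}$ solution in any neighbourhood of $z$, although $\dv u=f-1$ has one.
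\end{rem}

\end{document}
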